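\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}
\thispagestyle{empty}
\begin{center}
~\vspace{20pt}

{\Large\bf Universal Bound on Anomalous Chiral Current Near a Boundary}

\vspace{2cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a boundary breaks the axial symmetry, a background axial vector induces a chiral current that diverges near the boundary. Its shape dependence has been computed for free fermions and for one holographic model. This paper determines it for a general unitary boundary conformal field theory in four dimensions. The leading term is fixed by the norm of the tilt operator. The curvature correction depends on one further number $v$, and we show that $v$ is the normal momentum radiated per unit energy when the tilt operator creates a state at rest. The averaged null energy condition then gives $0<v\le1$, which is the bound $-a_2<a_3\le a_2$ on the central charges of the boundary Weyl anomaly. The same argument confines the ratio of the two gravitational boundary central charges to $(0,1]$. Finally, we derive the chiral current for a general class of AdS/BCFT models and find that they realize every value $0<v<1$.
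\end{abstract}

\newpage
\setcounter{page}{1}
\tableofcontents

\section{Introduction}

Quantum anomalies tie transport coefficients to universal data of a field theory, as in the chiral magnetic and chiral vortical effects \cite{review}. Near a boundary this role is played by the Weyl anomaly. It controls the singular part of the electric current \cite{Chu:2018ksb}, of the fermion condensate \cite{Chu:2020mwx} and of the chiral current \cite{Chu:2022bhj}.

Consider a four-dimensional boundary conformal field theory (BCFT) with a $U(1)$ symmetry that is broken by the boundary condition. The standard example is the axial symmetry of a Dirac field with the bag boundary condition, and we use the name chiral current in general. At linear order, a background $A_\mu$ with $F=dA=0$ induces
\be\label{current}
\la J_a\ra=b_1\frac{A_a}{x^2}+\frac{b_2\,\bar k_a{}^bA_b+b_3\,kA_a}{x}+o(1/x).
\ee
Here $x$ is the distance to the boundary, $A_a$ is the boundary value of the tangential components, and $k$ and $\bar k_{ab}$ are the trace and the traceless part of the extrinsic curvature. The coefficients are related to two boundary central charges $a_2,a_3$ by \cite{Chu:2022bhj,Miao:2022}
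\be\label{ba}
b_1=-2a_2,\qquad b_2=2(a_2-a_3),\qquad b_3=b_1/3 .
\ee
Chu and Miao obtained these charges for the Dirac field \cite{Chu:2022bhj}. Miao and Zeng \cite{Miao:2022} derived (\ref{current}) in AdS/BCFT \cite{Takayanagi:2011zk} by giving the bulk vector a mass on the brane, and they verified $b_3=b_1/3$. The coefficient $b_2$ remained a model-dependent number. To our knowledge, neither a general formula nor a constraint has been found for it.

This paper provides both. Let $t$ be the tilt operator, which rotates the boundary condition, and let $D$ be the displacement operator, which moves the boundary. Denote the coefficients of $\la tt\ra$ and $\la ttD\ra$ by $C_t$ and $C_{ttD}$. We show that
\be\label{main1}
\la J_a\ra=-\frac{\pi^2C_t}{12}\left[\frac{A_a}{x^2}+\frac{\frac13kA_a-2(1-v)\bar k_a{}^bA_b}{x}\right]+o(1/x),
\qquad v=\frac{3\pi^2}{5}\frac{C_{ttD}}{C_t}.
\ee
We then identify $v$ with a recoil. If $t$ creates a state of energy $E$ and zero tangential momentum, the outgoing radiation carries normal momentum $vE$. Since the radiation has positive energy and moves away from the boundary, we obtain
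\be\label{main2}
0<v\le1,\qquad\text{that is,}\qquad -a_2<a_3\le a_2 .
\ee
The holographic models fill the interval $0<v<1$, so no stronger bound can hold for all of them. The recoil argument applies to any boundary scalar primary. For $D$ itself it gives
\be\label{main3}
0<\beta_1\le\beta_2 ,
\ee
where $\beta_1$ and $\beta_2$ are the central charges of $\mathrm{tr}\,\bar k^3$ and of the product of $\bar k$ with the Weyl tensor. They are called $b_1$ and $b_2$ in \cite{Herzog:2017kkj}.

Let us relate these results to earlier work. Tilt operators are studied in \cite{tilt,Copetti:2023sya}, and their anomalies in \cite{Drukker:2025}, where mixed identities of tilts and displacements are left open. Herzog, Huang and Jensen expressed $\beta_2$ and $\beta_1$ through $\la DD\ra$ and $\la DDD\ra$ \cite{Herzog:2017kkj}, and section 3 adapts their idea. Herzog and Schaub looked for constraints on $\beta_1,\beta_2$ and obtained a sum rule \cite{Herzog:2021}. More recently, Waddell found an exact relation between these charges for half-BPS boundaries of $\mathcal N=4$ super Yang-Mills theory \cite{Waddell}, and Diatlyk, Sun and Wang bounded a boundary anomaly in three dimensions \cite{Diatlyk}. Our bounds use the conformal collider of Hofman and Maldacena \cite{Hofman:2008ar}, which was applied to two-dimensional interfaces in \cite{Meineri:2019ycm}. See \cite{Arav} for holographic energy transmission in higher dimensions, and \cite{Jensen:2018rxu,Jensen:2026} for uses of the averaged null energy condition (ANEC) with two-dimensional defects. We are not aware of an earlier derivation of the formula for $v$, or of the bounds (\ref{main2}) and (\ref{main3}).

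The plan of the paper is the following. Section 2 treats the flat half space as a warm-up. Section 3 derives the shape dependence (\ref{main1}), and section 4 derives the bounds. Section 5 computes the holographic chiral current. We summarize in section 6. The appendix tests the results with free fields.

\section{Chiral current in a half space}

We begin with the half space $x\ge0$, with boundary coordinates $y^a$ and signature $(-1,1,1,1)$. We make the usual assumptions of unitary BCFT. The vacuum is $SO(3,2)$ invariant and the boundary spectrum is discrete. The stress tensor is conserved, traceless and locally integrable up to the boundary, and its integrals generate the preserved symmetries. At the boundary,
\be
T_{xa}\to0,\qquad T_{xx}\to D ,
\ee
so $D$ is the pressure on the wall. It is a boundary primary of dimension 4. For a Hermitian boundary scalar primary $O$ of dimension $\Delta$, we write in Euclidean signature
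\be\label{23pt}
\la O(y)O(0)\ra=\frac{C_O}{|y|^{2\Delta}},\qquad
\la O(y_1)O(y_2)D(y_3)\ra=\frac{C_{OOD}}{|y_{12}|^{2\Delta-4}|y_{13}|^4|y_{23}|^4}.
\ee

The Euclidean generating functional $W=\ln Z$ obeys $\delta W=\int\sqrt g\,\la J^\mu\ra\delta A_\mu$. For $F=0$ we have $A=d\alpha$ locally, and a symmetry transformation removes $A$ from the bulk. The chiral anomaly plays no role, because $F$ and the bulk curvature vanish. What remains is a boundary deformation,
\be\label{tiltdef}
\int_{x>0}J^\mu\partial_\mu\alpha=\int d^3y\,\theta\,t,\qquad
\theta=\alpha|_{x=0},\qquad t=-J_x|_{x=0}.
\ee
The tilt operator $t$ is a primary of dimension 3, and $C_t>0$ when the symmetry is broken. Thus $A_a=\partial_a\theta$ is the gradient of a marginal boundary coupling. For the Dirac field, $\theta$ shifts the chiral bag angle.

It is convenient to introduce the kernels
\be
K_3=\frac4{\pi^2}\Big(\frac{\zeta}{\zeta^2+y^2}\Big)^3,\qquad
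K_4=\frac8{\pi^2}\Big(\frac{\zeta}{\zeta^2+y^2}\Big)^4,
\ee
whose Fourier transforms in $y$ are
\begin{align}
K_3(\zeta,p)&=(1+p\zeta)e^{-p\zeta}=1-\frac{p^2\zeta^2}2+\frac{p^3\zeta^3}3-\frac{p^4\zeta^4}8+\dots,\label{K3}\\
\zeta K_4(\zeta,p)&=\Big(1+p\zeta+\frac{p^2\zeta^2}3\Big)e^{-p\zeta}=1-\frac{p^2\zeta^2}6+\frac{p^4\zeta^4}{24}+\dots.\label{K4}
\end{align}
Conformal symmetry allows one structure for the correlator of a bulk vector with a boundary scalar \cite{Billo:2016cpy}. Its normalization follows from $t=-J_x|_{x=0}$:
\be
\la J_\mu(x,y)\,t(0)\ra=-\frac{C_t}{3x^2}\,\partial_\mu\Big(\frac{x}{x^2+y^2}\Big)^3
=-\frac{\pi^2C_t}{12x^2}\,\partial_\mu K_3(x,y).
\ee
Integrating against $\theta$ and using (\ref{K3}), we find $\la J_a\ra=-\frac{\pi^2}{12}C_t\,\partial_a\theta/x^2+O(1)$. Therefore
\be\label{b1}
b_1=-\frac{\pi^2}{12}C_t,\qquad a_2=\frac{\pi^2}{24}C_t>0 .
\ee

Two comments are in order. First, the leading chiral current is nonzero exactly when the boundary breaks the symmetry. This explains why it need not be invariant under gauge transformations of $A$ at fixed boundary condition. Second, the ingredients of this section are known \cite{tilt,Copetti:2023sya}. We have included them to fix the normalizations used below.

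\section{Shape dependence of chiral current}

We now turn to a curved boundary. In Gauss normal coordinates the metric is $ds^2=dx^2+(h_{ab}-2xk_{ab}+\dots)dy^ady^b$. Let $\epsilon$ be a short-distance cutoff, and define the integrated Weyl anomaly by $W=\mathcal A\ln(1/\epsilon)+\dots$. Its part quadratic in $A$ is \cite{Chu:2022bhj,Miao:2022}\footnote{The boundary term is written in \cite{Miao:2022} as $a_2(B_1-B_2)+a_3\bar k^{ab}A_aA_b$. In Gauss normal coordinates, $B_1-B_2$ equals $2A^aF_{xa}+\bar k^{ab}A_aA_b$ plus the boundary divergence of $A_xA^a$. Parity-odd terms $F\wedge F$ and $A\wedge F$ have vanishing first variation at $F=0$ and are omitted.}
\be\label{anomaly}
\mathcal A=-a_1\int_M\sqrt g\,F_{\mu\nu}F^{\mu\nu}
-\int_{\partial M}\sqrt h\,\Big[2a_2A^aF_{xa}+(a_2+a_3)\bar k^{ab}A_aA_b\Big].
\ee
We use the integrability relation of \cite{Chu:2018ksb,Chu:2022bhj}. It states that the boundary part of $\delta\mathcal A$ equals the coefficient of $\ln(1/\epsilon)$ in $\int_{x>\epsilon}\sqrt g\,\la J^\mu\ra\delta A_\mu$. Take $F=0$ and $\delta A_a=\delta A_a^{(0)}+x\,\delta A_a^{(1)}$. Matching the two variations gives
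\be\label{density}
\sqrt g\,\la J^a\ra=b_1\sqrt h\left[\frac{A^a}{x^2}+2v\,\frac{\bar k^{ab}A_b}{x}\right]+o(1/x),
\qquad v\equiv\frac{a_2+a_3}{2a_2},
\ee
where $b_1=-2a_2$ and indices on the right are raised with $h^{ab}$. Lowering the index on the left with the full metric, and using $\sqrt g=\sqrt h\,(1-xk+\dots)$, we recover (\ref{current}) and (\ref{ba}) with
\be\label{b2v}
b_2=-2b_1(1-v).
\ee

It remains to compute $a_2+a_3$. Place the boundary at $x=X(y)$ in flat space, so that $k_{ab}=\partial_a\partial_bX$ at linear order. Pushing the wall against the pressure adds $\int XD$ to the Euclidean action. The term of $W$ of order $\theta^2X$ is thus
\be\label{W3}
W_{\theta\theta X}=-\frac12\int d^3y_1d^3y_2d^3y_3\,\theta(y_1)\theta(y_2)X(y_3)\,\la t(y_1)t(y_2)D(y_3)\ra .
\ee
To extract its logarithm, we use the star integral \cite{Freedman:1998tz}
\begin{align}
\int_0^\infty\frac{d\zeta}{\zeta^4}\int d^3y\,&K_3(\zeta,y-y_1)K_3(\zeta,y-y_2)K_4(\zeta,y-y_3)\nonumber\\
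&=\frac{\Gamma(\frac72)}{2\pi^3\Gamma(\frac32)^2\Gamma(\frac52)}\,\frac1{|y_{12}|^2|y_{13}|^4|y_{23}|^4}.
\end{align}
The prefactor equals $5/\pi^4$. This is an identity between functions and does not assume a holographic dual. In momentum space, with $p_1+p_2+p_3=0$, it gives
\be\label{tripleK}
\la ttD\ra=\frac{\pi^4}5C_{ttD}\int_\epsilon^\infty\frac{d\zeta}{\zeta^4}\,K_3(\zeta,p_1)K_3(\zeta,p_2)K_4(\zeta,p_3)+\text{contact terms},
\ee
where power divergences are removed by counterterms.

The contact terms cannot change the logarithm, as the following counting shows (see \cite{Bzowski:2015pba} for the general analysis). The correlator has degree four in the momenta. A term supported where $D$ meets one tilt is a polynomial times a two-point function of the other tilt, and hence a polynomial times $p_1^3$ or $p_2^3$. A term supported where the two tilts meet is a polynomial times $p_3^5$. These polynomials would have to be rotational scalars of degree $1$ or $-1$, and none exist. Only a polynomial of degree four can be added, and this does not affect the dependence on $\ln(p\epsilon)$.

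From (\ref{K3}) and (\ref{K4}), the coefficient of $\ln(1/\epsilon)$ in the integral (\ref{tripleK}) is
\be
-\frac{(p_1^2-p_2^2)^2}8+\frac{p_3^2(p_1^2+p_2^2)}{12}+\frac{p_3^4}{24}
=\frac12\Big[(p_1\cdot p_3)(p_2\cdot p_3)-\frac13p_3^2\;p_1\cdot p_2\Big].
\ee
The bracket is the momentum-space form of $\bar k^{ab}\partial_a\theta\,\partial_b\theta$. The trace $k$ drops out, as (\ref{anomaly}) requires. Substituting into (\ref{W3}), we obtain $\mathcal A=-\frac{\pi^4}{20}C_{ttD}\int\bar k^{ab}A_aA_b$. Comparison with (\ref{anomaly}) and (\ref{b1}) yields
\be\label{sumrule}
a_2+a_3=\frac{\pi^4}{20}C_{ttD},\qquad v=\frac{3\pi^2}5\frac{C_{ttD}}{C_t}.
\ee
Together with (\ref{b1}) and (\ref{b2v}), this establishes (\ref{main1}).

\section{Bound on chiral current}

In this section we return to the flat half space, now in Lorentzian signature, and bound $C_{OOD}$ for any boundary scalar primary $O$ with $\Delta>1/2$. The idea is to compute the normal momentum radiated by $O$ in two ways, once at infinity and once from the pressure on the wall.

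Let $R$ be the spatial distance from the origin and $u=y^0-R$. The energy radiated in a direction $n$ with $n_x>0$ is
\be
\mathcal E(n)=\int_{-\infty}^{\infty}du\lim_{R\to\infty}R^2\,T_{uu}.
\ee
The half space is Weyl equivalent to the Poincar\'e patch of AdS$_4$. With $\varrho=1/R$, we have
\be
ds^2_{\rm AdS}=\frac{ds^2}{x^2}=\frac{-\varrho^2du^2+2du\,d\varrho+dn^2}{n_x^2},\qquad
T^{\rm AdS}_{uu}=n_x^2R^2\,T_{uu},
\ee
where the vacuum value, which is proportional to the metric, has been subtracted. Future null infinity $\varrho=0$ is the Poincar\'e horizon. Its generators are complete null geodesics of AdS$_4$ with affine parameter $u$. We now use the ANEC in AdS: in a unitary quantum field theory, the null energy integrated along a complete null geodesic is a non-negative operator. This was proved by Rosso \cite{Rosso:2020cub}, extending the flat-space result of \cite{ANEC}. It follows that
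\be\label{anec}
\mathcal E(n)\ge0 .
\ee

We work with finite linear combinations of the states $O(y)|0\ra$, with $y$ displaced into the complex tube so that they are normalizable. These are dense in the conformal family of $O$, and their matrix elements of $T^{\rm AdS}_{\mu\nu}$ are smooth in the interior of global AdS$_4$. On null infinity, the translations $\partial_0$ and $\partial_x$ reduce to $\partial_u$ and $-n_x\partial_u$. The energy and the outgoing normal momentum are therefore
\be
H=\int_{n_x>0}d^2n\,\mathcal E(n),\qquad \Pi=\int_{n_x>0}d^2n\;n_x\,\mathcal E(n),
\ee
and (\ref{anec}) implies
\be\label{PiH}
0\le\Pi\le H
\ee
as quadratic forms.

Symmetry fixes the form $\Pi$ up to one number. The conformal family of $O$ is the space of square-integrable functions of a future timelike three-momentum $q^a$, with measure $M^{2\Delta-3}d^3q$ and $M=\sqrt{-q^2}$. By definition, $\Pi$ is the flux of $T_{\mu x}$ through null infinity. The boundary Poincar\'e group preserves both this surface and the vector $\partial_x$, so it preserves $\Pi$. By (\ref{PiH}), the form $H^{-1/2}\Pi H^{-1/2}$ defines a bounded operator on the family. It commutes with the translations, so it is multiplication by a function of $q$. Hence $\Pi$ is also multiplication by a function of $q$. This function is Lorentz invariant and scales as an energy, which gives
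\be\label{PivM}
\Pi=v_O\,M
\ee
with a constant $v_O$. For a state at rest $M=H$, so $v_O$ is the normal momentum radiated per unit energy. Applying (\ref{PiH}) to wave packets concentrated near $q=(M,0,0)$, we find $0\le v_O\le1$.

To determine $v_O$, we evaluate (\ref{PivM}) in the normalized state $|\Psi\ra\propto e^{-H}O(0)|0\ra$. Writing $q^0=M\gamma$, the momentum distribution of this state is proportional to $M^{2\Delta-1}e^{-2M\gamma}dM\,d\gamma$. Thus
\be\label{Mav}
\la M\ra_\Psi=\frac{\Gamma(2\Delta+1)\int_1^\infty d\gamma\,(2\gamma)^{-2\Delta-1}}{\Gamma(2\Delta)\int_1^\infty d\gamma\,(2\gamma)^{-2\Delta}}=\Delta-\frac12 .
\ee

Next we compute $\la\Pi\ra_\Psi$ from momentum conservation. Map the half space to the cylinder $\mathbb R\times S^3_+$, where $S^3_+$ is the hemisphere, so that $y^0=0$ is a slice of constant global time. The state $|\Psi\ra$ becomes the primary state of $O$, and its stress tensor is static and $SO(3)$ symmetric. By energy conservation, the radial energy flux is the same through every two-sphere around the pole. Regularity at the pole makes it zero. Hence $\la T_{0x}\ra_\Psi=0$ at $y^0=0$. We now integrate $\partial^\mu T_{\mu x}=0$ over the region $y^0>0$, which is a bounded region of the cylinder. All the outgoing momentum is then supplied by the wall:
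\be\label{impulse}
\la\Pi\ra_\Psi=\int_{y^0>0}d^3y\,\la D(y)\ra_\Psi .
\ee
The pressure follows from (\ref{23pt}), with the two operators $O$ at Euclidean times $\pm1$. In terms of the radius $r$ on the boundary,
\be
\la D(y)\ra_\Psi=\frac{C_{OOD}}{C_O}\,\frac{16}{\big[1+(y^0-r)^2\big]^2\big[1+(y^0+r)^2\big]^2}.
\ee
Set $y^0-r=\tan\sigma_1$ and $y^0+r=\tan\sigma_2$. The integral of the last factor over all times is
\be
8\pi\int_{-\pi/2<\sigma_1<\sigma_2<\pi/2}d\sigma_1d\sigma_2\,\sin(\sigma_2-\sigma_1)\cos\sigma_1\cos\sigma_2=3\pi^2,
\ee
and half of it comes from $y^0>0$. Combining (\ref{PivM}), (\ref{Mav}) and (\ref{impulse}), we arrive at
\be\label{general}
v_O=\frac{3\pi^2}{2\Delta-1}\,\frac{C_{OOD}}{C_O},\qquad 0<v_O\le1 .
\ee
The lower bound is strict because $\la\mathcal E(n)\ra_\Psi$ is a non-negative function on the open hemisphere with integral $\la H\ra_\Psi>0$.

For the tilt operator $\Delta=3$, and $v_t$ coincides with the number $v$ found in (\ref{sumrule}). The anomaly ratio is therefore the recoil, and we obtain the bound on the chiral current,
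\be\label{bound}
\frac{a_3}{a_2}=2v-1\in(-1,1],\qquad 0\le b_2<2|b_1| .
\ee

Let us add two comments. First, the upper bound in (\ref{general}) is saturated by a free scalar. For the Neumann condition $O=\phi$ has $C_{OOD}/C_O=1/(3\pi^2)$, and for the Dirichlet condition $O=\partial_x\phi$ has $C_{OOD}/C_O=1/\pi^2$. In both cases the state is a single massless particle moving along the normal.

Second, we can take $O=D$, for which no global symmetry is needed. The gravitational boundary central charges are \cite{Herzog:2017kkj}
\be
\beta_1=\frac{2\pi^6}{35}C_{DDD},\qquad \beta_2=\frac{2\pi^4}{15}C_D .
\ee
Their ratio is precisely (\ref{general}) at $\Delta=4$. So $\beta_1/\beta_2=v_D$, which gives (\ref{main3}). The half-BPS boundaries of \cite{Waddell} obey $\beta_1=\beta_2-8c/3$, where $c$ is the bulk central charge. This is consistent with our upper bound, and our lower bound then requires $\beta_2>8c/3$.

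\section{Holographic chiral current}

In this section we compute $b_1$ and $v$ in AdS/BCFT, without using the results of section 4. We allow any solution of Einstein gravity with minimally coupled scalars that preserves $SO(3,2)$ and ends on a brane $Q$. The brane tension may depend on the scalars, and the metric obeys the Neumann condition on $Q$. The quadratic action of the bulk axial vector is
\be\label{action}
I=-\int_Nd^5x\sqrt{|g|}\Big(\frac Z4\mathsf F_{MN}\mathsf F^{MN}+\frac{m^2}2\mathsf A_M\mathsf A^M\Big)
+\int_Qd^4x\sqrt{|\gamma|}\,\frac\lambda2\gamma^{ij}\mathsf A_i\mathsf A_j .
\ee
The coefficients $Z>0$, $m^2\ge0$ and $\lambda\le0$ are functions of the scalars. The term $m^2$ arises from a charged condensate in unitary gauge and vanishes at the AdS boundary. A Chern-Simons term and the back-reaction of $\mathsf A$ do not contribute at linear order. The model of \cite{Miao:2022} has a pure AdS bulk with $Z=1$ and $m=0$.

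By (\ref{density}), it is enough to consider constant $A_a$ and constant traceless $\bar k_{ab}$. To first order in $\bar k$, the metric is
\be\label{metric}
ds^2=\Omega(w)^2\left[dw^2+\frac{d\zeta^2+\big(\eta_{ab}-2\zeta\psi(w)\bar k_{ab}\big)dy^ady^b}{\zeta^2}\right].
\ee
The AdS boundary is at $w=0$, where $\Omega\sim1/w$, $Z\to1$ and $\zeta=x$. The brane is at $w=w_*$. The perturbation $\zeta\psi\,\bar k^a{}_b$ is transverse and traceless. It therefore decouples from the scalars and from the brane position, and it obeys the massless scalar equation. Since $\Box_{{\rm AdS}_4}\zeta=-2\zeta$, we get
\be\label{psi}
(\Omega^3\psi')'=2\Omega^3\psi,\qquad \psi(0)=1,\qquad \psi'(w_*)=0 .
\ee
Integrating from the brane gives $\Omega^3\psi'=-2\int_w^{w_*}\Omega^3\psi$. So $\psi$ has a fixed sign and its modulus grows monotonically toward $w=0$. This shows that
\be\label{psibound}
0<\psi(w)<1\qquad\text{for }0<w\le w_* .
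\ee

For the vector we take
\be
\mathsf A_w=\mathsf A_\zeta=0,\qquad \mathsf A_a=f_0(w)A_a+\zeta f_1(w)\,\bar k_a{}^bA_b,
\ee
with $f_0(0)=1$ and $f_1(0)=0$. Define $P=Z\Omega$, $U=m^2\Omega^3$ and $G=P(f_1'+2\psi f_0')$. We assume that $U$ is integrable at $w=0$, which holds if the condensate has dimension larger than one. The terms with $\zeta$ derivatives drop out of the field equation, because $\mathsf A_a$ is linear in $\zeta$. The field equation and the Neumann condition become
\begin{align}
(Pf_0')'&=Uf_0, & Pf_0'\big|_{w_*}&=\lambda\Omega^2f_0\big|_{w_*},\label{f0}\\
G'&=U(f_1+2\psi f_0), & G\big|_{w_*}&=\lambda\Omega^2(f_1+2\psi f_0)\big|_{w_*}.\label{f1}
\end{align}
The current density is the limit of $\sqrt{|g|}\,Z\,\mathsf F^{wa}$ as $w\to0$. Comparing it with (\ref{density}), we read off
\be
b_1=Pf_0'\big|_{w=0},\qquad 2vb_1=G\big|_{w=0}.
\ee

There is no need to solve for $f_1$. Equations (\ref{f0}) and (\ref{f1}) imply
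\be
(Pf_0f_0')'=Pf_0'^2+Uf_0^2,\qquad (f_0G-Pf_1f_0')'=2\psi\,(Pf_0'^2+Uf_0^2).
\ee
Integrating from $0$ to $w_*$ and using the boundary conditions, we obtain
\be\label{holo}
b_1=-\int d\mu,\qquad v=\frac{\int\psi\,d\mu}{\int d\mu},
\ee
where
\be
d\mu=\Big[Pf_0'^2+Uf_0^2-\lambda\Omega^2f_0^2\,\delta(w-w_*)\Big]dw
\ee
and the delta function has unit weight. The measure $d\mu$ is non-negative, and it is nonzero unless both $m^2$ and $\lambda$ vanish. Thus $v$ is an average of $\psi$, and (\ref{psibound}) gives $0<v<1$ for every background. This confirms (\ref{bound}) by an independent method.

Now we specialize to the model of \cite{Miao:2022}. The brane tension is $3\tau$, with $\tau=\tanh\rho\in(-1,1)$. Then $\Omega=1/\sin w$ and $\cos w_*=-\tau$, and the solutions are
\be
\psi=\frac{1-\tau}2+\frac{(\cos w+\tau)^2}{2(1+\tau)},\qquad f_0=1+b_1(1-\cos w),
\ee
with
\be
b_1=\frac{\Lambda}{(1+\tau)(1-\Lambda)},\qquad \Lambda=\lambda e^\rho\cosh\rho .
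\ee
The bulk part of the measure is $b_1^2\sin w\,dw$, and the second term of $\psi$ vanishes on the brane. So (\ref{holo}) gives
\be\label{vmodel}
v=\frac{1-\tau}2+\frac{1+\tau}6\,\frac{\Lambda}{\Lambda-1},\qquad
b_2=\frac{\Lambda(2\Lambda-3)}{3(\Lambda-1)^2},
\ee
which reproduces the coefficient $b_2$ of \cite{Miao:2022}. As $\lambda$ runs from $0$ to $-\infty$, $v$ covers the interval
\be
\frac{1-\tau}2<v<\frac{2-\tau}3 .
\ee
The union of these intervals over $-1<\tau<1$ is $(0,1)$. Every interior point of the bound (\ref{bound}) is therefore realized.

We close the section with two comments. First, (\ref{vmodel}) holds for either sign of $\lambda$, so the field-theoretical results restrict the model. Positivity of $C_t$ excludes $0<\Lambda<1$, and the bound $v\le1$ further excludes $1<\Lambda<3/2$. Second, the brane mass is not the only way to obtain the chiral current. By (\ref{holo}), a charged condensate gives $b_1<0$ even for $\lambda=0$. It does not change the dimension of the current, because $m^2$ vanishes at the AdS boundary. A similar mechanism produces a tilt operator on holographic R\'enyi defects \cite{Yu}.

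\section{Conclusions and Discussions}

We have determined the $1/x^2$ and $1/x$ terms of the chiral current, at linear order in a flat background $A$, for a general unitary four-dimensional BCFT. They depend on two numbers, the tilt norm $C_t$ and the recoil $v$. The ANEC restricts the recoil to $0<v\le1$, and this bounds the boundary Weyl anomaly by $-a_2<a_3\le a_2$. The recoil of the displacement operator gives $0<\beta_1\le\beta_2$ in the same way. In holography, $v$ is an average of the graviton profile $\psi$, and it takes every value between zero and one.

Several questions remain. Our holographic examples are bottom-up models, and we have not shown that ultraviolet-complete theories approach the two ends of the interval. We have also not shown that the bound on $\beta_1/\beta_2$ is optimal. States created by spinning operators, or by superpositions of $t$ and $D$, may give further inequalities. Finally, it would be interesting to know whether a nonzero chiral anomaly implies a quantitative lower bound on $C_t$, and hence on the chiral current.

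\appendix

\section{Recoil of free fields}

Here we compute the recoil from two-particle phase space and compare it with anomalies obtained by the heat kernel method. The two computations are independent, so they test sections 3 and 4 together.

Consider a state with $q=(1,0,0)$ containing two massless particles. They have tangential momenta $\pm\vec p$, normal momenta $\kappa_1,\kappa_2$ and energies $\omega_1,\omega_2$. The phase space is flat in the normal momenta:
\be
d\kappa_1d\kappa_2\int\frac{d^2p}{\omega_1\omega_2}\,\delta(1-\omega_1-\omega_2)=2\pi\,d\kappa_1d\kappa_2,
\qquad s\equiv|\kappa_1|+|\kappa_2|<1 .
\ee
The recoil is the average of $s$, weighted by the squared matrix element.

{\bf Dirac field.} Reflecting the left-handed component through the boundary turns a Dirac field with the bag condition into one Weyl fermion on the whole space. Up to sign, $t$ is twice the normal component of its current at $x=0$. The Weyl current has two-point coefficient $1/(2\pi^4)$, so $C_t=2/\pi^4$. The squared matrix element is proportional to
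\be
\omega_1\omega_2+\vec p^{\,2}+\kappa_1\kappa_2=\tfrac12\big[1-(\kappa_1-\kappa_2)^2\big].
\ee
Integrating at fixed $s$ gives the weight $s(1-\frac23s^2)\,ds$, and hence $v=3/5$. We predict
\be
a_2=\frac1{12\pi^2},\qquad a_3=\frac{a_2}5 .
\ee
Both values agree with the anomaly and the current computed in \cite{Chu:2022bhj}.

{\bf Two scalars.} Let $\phi_1$ obey the conformal Robin condition and $\phi_2$ the Dirichlet condition. This breaks the $SO(2)$ symmetry, with $t=\pm\phi_1\partial_x\phi_2$ and $C_t=1/(2\pi^4)$. The squared matrix element is proportional to $\kappa_2^2$. The weight is $s^3ds$, and $v=4/5$. We predict
\be
a_2=\frac1{48\pi^2},\qquad a_2+a_3=\frac1{30\pi^2}.
\ee
For comparison, the relevant terms of the heat kernel coefficient for mixed boundary conditions at $F=0$ are \cite{Vassilevich:2003xt}
\be
\mathcal A=\frac1{360(4\pi)^2}\int_{\partial M}\mathrm{tr}\Big(-12\chi_{:a}\chi_{:a}k-24\chi_{:a}\chi_{:b}k^{ab}-120\chi_{:a}\chi_{:a}S\Big).
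\ee
Here $\chi=\mathrm{diag}(1,-1)$, the colon is the gauge-covariant tangential derivative, and $S=-\frac k3\,\mathrm{diag}(1,0)$. Since $\chi_{:a}\chi_{:b}=4A_aA_b$ times the unit matrix, the trace equals $-192\,\bar k^{ab}A_aA_b$. This gives $a_2+a_3=1/(30\pi^2)$, as predicted.

{\bf Displacement operator.} For one Dirichlet scalar, $D=\frac12(\partial_x\phi)^2$ and the squared matrix element is proportional to $\kappa_1^2\kappa_2^2$. The weight is $s^5ds$, so $v_D=6/7$. This equals the ratio of the known charges $\beta_1=2/35$ and $\beta_2=1/15$ \cite{Herzog:2017kkj}.

\end{document}
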